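\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ur}{ur}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zbar}{\overline{\mathbb Z}_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\gal}{G_{\Q_2}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\Rbar}{\overline R}
\newcommand{\Rt}{\widetilde R}
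\newcommand{\Af}{\mathbb A_f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Xm}{X^{\mathrm{mod}}}
\newcommand{\ul}{\underline\lambda}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title[Modularity by counting lifts]{Modularity of $2$-adic Galois representations by counting lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pa\v{s}k\={u}nas's modularity lifting theorem for $2$-dimensional $2$-adic Galois representations. Starting from the known case of weight two, we use Colmez's functor to show that a residual representation has no more lifts of a given type than it has modular lifts of that type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $L$ of $\Q_2$, and write $\OO$ for its ring of integers, $\varpi$ for a uniformizer and $k$ for the residue field. The aim of this paper is a short proof of the following theorem of Pa\v{s}k\={u}nas \cite[Thm.~1.1]{pas}.

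\begin{thm}\label{main}
Let $F$ be a totally real field in which $2$ splits completely, and let $\rho:G_{F,S}\to\GL_2(\OO)$ be continuous, where $S$ is a finite set of places which includes those dividing $2\infty$. Assume that
\begin{itemize}
\item[(i)] the reduction $\rhobar$ of $\rho$ is modular, and its image is not solvable;
\item[(ii)] at each $v\mid 2$, $\rho$ is potentially semi-stable and its two Hodge--Tate weights differ;
\item[(iii)] $\det\rho(c)=-1$ for every complex conjugation $c$;
\item[(iv)] at no $v\mid 2$ is $\rhobar|_{G_{F_v}}$ an extension of a character by itself.
\end{itemize}
Then $\rho$ is modular, that is, attached to a regular algebraic cuspidal automorphic representation of $\GL_2(\mathbb A_F)$.
\end{thm}

For odd primes, theorems of this kind are due to Kisin \cite{kisinfm} and Emerton \cite{lg}. Like Kisin, Pa\v{s}k\={u}nas goes through the Breuil--M\'ezard conjecture. He obtains it from a description of the generic blocks of mod $2$ representations of $\GL_2(\Q_2)$, and then follows Hilbert--Samuel multiplicities through a $2$-adic patching argument. Tung \cite{tung} found a second proof, which removes (iv), by patching completed cohomology and proving an ordinary $R=\mathbb T$ theorem. More recently, Jiang \cite{jiang1,jiang2} has proved classicality theorems for representations already known to occur in completed cohomology, and the preprint \cite{oai} announces a proof for $F=\Q$ without residual hypotheses.

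The proof given here is a count. One may assume that $d=[F:\Q]$ is even and that $\det\rhobar=\one$. Let $n_0$ be the number of modular lifts of $\rhobar$, unramified outside $S$, which have cyclotomic determinant and are crystalline with Hodge--Tate weights $0,1$ above $2$. Let $\sigma$ be a lattice in a locally algebraic representation of the Iwahori subgroup at the places above $2$. The classical local Langlands correspondence assigns a multiplicity $\mu(\sigma,x)$ to each lift $x$ which satisfies (ii), whether it is modular or not. Once the determinant is fixed and $S$ is large enough, we show that
\begin{equation}\label{count}
\sum_{\text{all }x}\mu(\sigma,x)\ \le\ 2^d n_0\rk\sigma\ \le\sum_{\text{modular }x}\mu(\sigma,x).
\end{equation}
The theorem follows on choosing $\sigma$ with $\mu(\sigma,\rho)>0$.

Two deep results are used, and \cite{pas} builds on both of them too. The first is the $p$-adic Langlands correspondence for a single irreducible representation of $\gal$, with the description of its locally algebraic vectors \cite{colmez,lg,CDP}. The second is the weight two theory of Khare--Wintenberger \cite{KW} and Kisin \cite{kisin2}. We need it in the form ``$R$ is finite and $R[1/2]=\mathbb T[1/2]$'', for parts of which we refer to \cite{EGPZ} and \cite{NT}. The precise statements are Theorems \ref{pLL} and \ref{wt2}. No result of \cite{pas} or \cite{tung} is used, and we do not reprove the theorems of \cite{pas} on blocks.

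\subsection{Outline of the paper} There is a local part and a global part. We describe what each of them replaces, and where its ideas come from.

\subsubsection{Local part}
The first inequality in \eqref{count} rests on Proposition \ref{local}. The idea of generating a lattice by a type, filtering its reduction and applying Colmez's functor is Kisin's, and so is the comparison of the graded pieces with crystalline deformations of small weight \cite[\S1]{kisinfm}. We apply it to finitely many points at a time. We then tensor the resulting Galois module with the universal lift over the group algebra of $\gal$; tensor products of this sort also occur in the categorical correspondence of \cite{DEG}. This operation remembers subrepresentations as well as traces. For that reason a split residual representation needs no separate treatment, as it does in \cite{hu_tan,versal}. Since the Iwahori subgroup of $\GL_2(\Q_2)$ is pro-$2$, only the trivial weight appears. Projective envelopes, density arguments, extensions of Banach space representations and the inertial Langlands correspondence are not needed.

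\subsubsection{Global part}
Kisin and Pa\v{s}k\={u}nas compare Hilbert--Samuel multiplicities of patched rings and modules. We compare ranks of finite $\OO$-modules instead, so no patching is required beyond that in the quoted weight two results. The second inequality in \eqref{count} holds because the dimension of a space of quaternionic forms is proportional to $\rk\sigma$. Newform theory lets us do without deformation conditions at odd places. The flatness of the weight two ring is proved by the method of B\"ockle and Khare--Wintenberger \cite{bockle,KW}. Special fibres of global deformation rings in different weights have been compared before, in order to prove finiteness, by Hu--Pa\v{s}k\={u}nas \cite{HP} and Emerton--Gee--Pan--Zhu \cite{EGPZ}. Proposition \ref{upper} may be seen as a quantitative form of such a comparison.

\section{Local part}

Let $G=\GL_2(\Q_2)$ and $K=\GL_2(\ZZ_2)$. Let $Z$ be the centre of $G$, $B$ the upper-triangular Borel subgroup and $I\subset K$ the corresponding Iwahori subgroup. Parabolic induction is not normalized. Class field theory matches uniformizers with geometric Frobenius elements, and $\ur(\alpha)$ is the unramified character taking the value $\alpha$ on them. The cyclotomic character $\varepsilon$ corresponds to $x\mapsto x|x|$, has Hodge--Tate weight $1$, and is trivial modulo $\varpi$. We enlarge $L$ whenever this is convenient.

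\subsection{Colmez's functor}
Colmez \cite{colmez} constructs an exact, covariant, $\OO$-linear functor $\VV$ from smooth $\OO[G]$-modules of finite length with a central character to continuous representations of $\gal$ on $\OO$-modules of finite length. It is compatible with extension and restriction of scalars. The representations in its source are admissible \cite{bl,breuil}.

Call an $\OO$-torsion free $\OO[G]$-module $\Lambda$ with a central character \emph{residually of finite length} if every $\Lambda/\varpi^h$ is smooth of finite length. Then $\VV(\Lambda):=\varprojlim\VV(\Lambda/\varpi^h)$ is finite free over $\OO$, and $\VV(\Lambda)/\varpi^h=\VV(\Lambda/\varpi^h)$.

Let $C=\cInd_{KZ}^G\OO$ be the free module on the vertices of the Bruhat--Tits tree, and let $T$ send a vertex to the sum of its neighbours. If we filter $C$ by the distance from a fixed vertex, then $T$ induces a split injection from each graded piece to the next. Hence $C$ is free over $\OO[T]$.

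We need the following standard values of $\VV$; see \cite{bl,breuil,colmez}, or the summaries in \cite[\S1.2]{kisinfm} and \cite[\S5.7]{cmf}.
\begin{itemize}
\item[(V1)] $\VV(\pi)=0$ if and only if $\pi$ is a finite set.
\item[(V2)] If $\delta_1,\delta_2:\Q_2^\times\to\OO^\times$ are continuous characters, the unit ball of $(\Ind_B^G\delta_2\otimes\delta_1\varepsilon^{-1})_{\cont}$ is residually of finite length, and $\VV$ takes it to $\delta_1$.
\item[(V3)] For $\lambda\in k$ the representation $C/(\varpi,T-\lambda)$ has finite length. Its image under $\VV$ is $\ur(\lambda)$ if $\lambda\ne0$. If $\lambda=0$, it is the unique absolutely irreducible $2$-dimensional $k$-representation of $\gal$ with trivial determinant.
\end{itemize}

\subsection{Lattices in locally algebraic representations}
We say that $r:\gal\to\GL_2(\OO)$ is \emph{regular} if it is potentially semi-stable with Hodge--Tate weights $a<b$. Let $\pi_{\sm}(r)$ be the irreducible smooth representation of $G$ such that $\pi_{\sm}(r)\otimes|\det|^{1/2}$ has Langlands parameter $\WD(r)^{F\text{-ss}}$. If this rule gives a character, we replace it by the corresponding twist of the Steinberg representation. Put
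$$\pi(r)=\pi_{\sm}(r)\otimes\Sym^{b-a-1}L^2\otimes{\det}^a .$$
Its central character is $\varepsilon^{-1}\det r$.

\begin{thm}[{\cite{colmez}, \cite{lg}; for all primes see \cite[\S1]{CDP}}]\label{pLL}
Let $r$ be regular, with $r\otimes L$ absolutely irreducible. There is a unitary Banach space representation of $G$ which contains $\pi(r)$, and whose unit ball $\Theta$ is residually of finite length and satisfies $\VV(\Theta)\otimes L\cong r\otimes L$.
\end{thm}

\begin{lem}\label{lattice}
Let $r$ be regular, and assume that its reduction is not an extension of a character by itself. After enlarging $L$, there is an $\OO[G]$-submodule $\Lambda(r)$ which spans $\pi(r)$, is residually of finite length, and has the following properties.
\begin{itemize}
\item[(a)] $\VV(\Lambda(r))$ embeds into $r$. If $r\otimes L$ is reducible, it embeds into the constituent with the larger Hodge--Tate weight.
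\item[(b)] If $Y\ne0$ is an $\OO[G]$-submodule of $\Lambda(r)$, with image $Y_h$ in $\Lambda(r)/\varpi^h$, then $\VV(Y_h)\neq0$ for some $h$.
\end{itemize}
\end{lem}

\begin{proof}
If $r\otimes L$ is absolutely irreducible, let $\Theta$ be as in Theorem \ref{pLL}. Otherwise its constituents are $\delta_1=x^b\eta_1$ and $\delta_2=x^a\eta_2$, where the smooth characters $\eta_i$ are the constituents of $\WD(r)$. A de Rham character of negative Hodge--Tate weight has $H^1_g=0$, so $\delta_1$ is a subrepresentation of $r$. If $\eta_1/\eta_2$ were $|\cdot|^{\pm1}$, then $\delta_1/\delta_2$, being unitary, would be $\varepsilon$, which is excluded by the hypothesis on the reduction. Hence $\pi_{\sm}(r)=(\Ind_B^G\eta_2\otimes\eta_1|\cdot|^{-1})_{\sm}$. Multiplication by the functions $\det(g)^aP(g_{21},g_{22})$, with $P$ homogeneous of degree $b-a-1$, embeds $\pi(r)$ into $(\Ind_B^G\delta_2\otimes\delta_1\varepsilon^{-1})_{\cont}$. Let $\Theta$ be the unit ball of this space, so that $\VV(\Theta)=\delta_1$ by (V2).

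In both cases put $\Lambda(r)=\pi(r)\cap\Theta$. Then $\Lambda(r)/\varpi^h$ injects into $\Theta/\varpi^h$, which gives (a). If (b) failed, every $Y_h$ would be finite by (V1). The group $\SL_2(\Q_2)$ has no non-trivial finite quotient, so it would act trivially on every $Y_h$, and hence on $Y$. This is impossible, since $\pi_{\sm}(r)$ is irreducible and infinite-dimensional.
\end{proof}

\subsection{Weight two}\label{local_wt2}
For the rest of the local part we fix $\rbar:\gal\to\GL_2(k)$ with trivial determinant, which is not an extension of a character by itself. All characters $\gal\to k^\times$ are unramified. So, after enlarging $k$, either $\rbar$ is absolutely irreducible or its constituents are $\ur(\lambda)$ and $\ur(\lambda^{-1})$ with $\lambda\in k^\times$ and $\lambda^2\ne1$.

For a continuous character $\psi:\gal\to1+\varpi\OO$, let $R^{\psi,\square}$ be the ring which classifies lifts of $\rbar$ with determinant $\psi\varepsilon$. The ring $\Rbar:=R^{\psi,\square}/\varpi$ does not depend on $\psi$. We say that a representation has \emph{weight two} if it is crystalline with Hodge--Tate weights $0,1$ and has determinant $\varepsilon$. For such an $r$ we put $t(r)=2\tr(\varphi\mid D_{\mathrm{cris}}(r))$. If $t(r)\ne\pm3$, then $\pi(r)$ is the unramified principal series with trivial central character and $T$-eigenvalue $t(r)$.

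Let $E(\rbar)$ be the set of $\lambda\in k$ such that $\VV(C/(\varpi,T-\lambda))$ embeds into $\rbar$. For each $\lambda\in E(\rbar)$ we define a quotient $R_\lambda$ of $R^{\one,\square}$, and we put
$$\Rt=\prod_{\lambda\in E(\rbar)}R_\lambda .$$

If $\rbar$ is irreducible then $E(\rbar)=\{0\}$. Let $R_0$ be the reduced $\OO$-flat quotient whose points are the lifts of weight two. By the classification of filtered $\varphi$-modules, for each $t$ in the maximal ideal of $\Zbar$ there is a unique representation $r_t$ of weight two with $t(r_t)=t$. Fontaine--Laffaille theory shows that the $r_t$ are exactly the weight two deformations of $\rbar$, and that the unframed version of $R_0$ is a power series ring $\OO\br{x}$; see \cite[\S3.2]{KW}.

If $\rbar$ is reducible then $E(\rbar)$ consists of the one or two $\lambda$ with $\ur(\lambda)\subset\rbar$. Fix such a $\lambda$ and a geometric Frobenius element $g_0\in\gal$. By Hensel's lemma the universal lift has a basis in which $g_0$ is diagonal, with entries lifting $\lambda$ and $\lambda^{-1}$ in this order. Let $r_{ij}(g)$ be the matrix entries in this basis, and define $R_\lambda$ by the equations
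\begin{equation}\label{ordinary}
r_{21}(g)=0\quad(g\in\gal),\qquad r_{11}(g)=\varepsilon(g)\quad(g\text{ in the inertia group}).
\end{equation}
Thus $R_\lambda$ classifies the lifts which are extensions of $\ur(\alpha^{-1})$ by $\varepsilon\ur(\alpha)$ for some $\alpha$ lifting $\lambda$.

\begin{lem}\label{smooth}
Each $R_\lambda$ is a power series ring over $\OO$ in four variables. Its points with values in finite $L$-algebras have weight two, and $t(r)$ reduces to $\lambda$ for each of its $\Zbar$-points $r$.
\end{lem}

\begin{proof}
For $\lambda=0$ this follows from the facts just recalled, the framing contributing three variables; for points in non-reduced algebras see \cite{kisinpst}. Let $\lambda\ne0$. A point of $R_\lambda$ in an artinian ring $A$ consists of a lift of the stable line, a lift $\alpha$ of $\lambda$, and a lift of a given cocycle to $Z^1(\gal,A(\varepsilon\ur(\alpha^2)))$. As $\lambda^2\ne1$, the character $\ur(\lambda^2)$ has $H^0=H^2=0$ and $\dim H^1=1$. So the module of cocycles is free of rank $2$ and commutes with base change, which gives the first claim. In characteristic zero the extensions are crystalline, since $H^1_f=H^1$ for $\varepsilon\ur(\alpha^2)$ when $\alpha^2-1$ is a unit. Finally, $t(r)=\alpha+2\alpha^{-1}$.
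\end{proof}

Let $r_A:\gal\to\GL_2(A)$ be a representation over an $\OO$-algebra $A$, and let $W$ be a finitely generated $\OO$-module with a continuous action of $\gal$. Let $\gal$ act on the row vectors $A^2$ from the right through $r_A$, and put
$$M_A(W)=A^2\otimes_{\OO[\gal]}W .$$
This is a finitely generated $A$-module. It is right exact in $W$ and commutes with base change in $A$. If $A$ is a field, its dual is $\Hom_{\gal}(W,r_A)$.

\begin{prop}\label{piece}
If $Q$ is a quotient of $C/\varpi$ of finite length, then the $\Rbar$-module $M_{\Rbar}(\VV(Q))$ is a quotient of $\Rt/\varpi$.
\end{prop}

\begin{proof}
As $Q$ is admissible, $\Hom_G(C,Q)$ is finite, so the map $C\to Q$ is killed by a non-zero element of $k[T]$. Thus $Q$ is a quotient of a finite direct sum of representations $C/(\varpi,f^h)$ with distinct monic irreducible $f\in k[T]$. Unless $f=T-\lambda$ with $\lambda\in E(\rbar)$, (V3) shows that $\Hom_{\gal}(\VV(C/(\varpi,f^h)),\rbar)=0$, and the summand contributes nothing by Nakayama's lemma. It therefore suffices to take $Q=C/(\varpi,(T-\lambda)^h)$ with $\lambda\in E(\rbar)$, and to show that $M:=M_{\Rbar}(\VV(Q))$ is a quotient of $R_\lambda/\varpi$.

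Let $H$ be the completion of $\OO[T]$ at $\nn=(\varpi,T-\lambda)$, and let $\overline H=k[T]/(T-\lambda)^h$. Since $C$ is free over $\OO[T]$, the functor $N\mapsto\VV(N\otimes_{\OO[T]}C)$ is exact on $H$-modules of finite length. It is thus given by $N\mapsto N\otimes_HW$, where $W=\varprojlim_i\VV(C/\nn^i)$ is a free $H$-module. By (V3) its rank is $2$ if $\lambda=0$ and $1$ otherwise. In particular $\VV(Q)=\overline H\otimes_HW$.

We identify $W$ through its specializations $W_t$ at the elements $t\in\Zbar$ lifting $\lambda$, enlarging the coefficients to contain $t$. For $\lambda=0$ we have defined $r_t$ above. For $\lambda\ne0$ put $r_t=\varepsilon\ur(\alpha_t)\oplus\ur(\alpha_t^{-1})$, where $\alpha_t$ is the unit root of $X^2-tX+2$. As $\lambda\ne1$ we have $t\ne\pm3$, so a spherical vector gives a non-zero map $C/(T-t)\to\Lambda(r_t)$. By Lemma \ref{lattice} it induces a non-zero map
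\begin{equation}\label{specialize}
W_t\to\VV(\Lambda(r_t))\hookrightarrow r_t .
\end{equation}

Suppose that $\lambda\ne0$. Then \eqref{specialize} and Lemma \ref{lattice}(a) give $W_t=\varepsilon\ur(\alpha_t)$ for all $t$. So $W=\varepsilon\ur(\alpha)$, where $\alpha\in H$ is the unit root of $X^2-TX+2$. Since $\alpha\equiv T\pmod\varpi$, we find that $\VV(Q)$ is $\overline H$ with $\gal$ acting by $\ur(T)$. It is generated over $k[\gal]$ by $w=1$. Work in the basis used in \eqref{ordinary}, and let $e_1,e_2$ be the standard row vectors. The element $(g_0-\lambda)^h$ kills $\VV(Q)$ and multiplies $e_2$ by a unit, so $e_2\otimes\VV(Q)=0$. Hence $M$ is generated by $m=e_1\otimes w$. For every $g$ we have $r_{21}(g)m=e_2\otimes gw=0$, and for $g$ in the inertia group we have $r_{11}(g)m=e_1\otimes gw=m$. These are the equations \eqref{ordinary} modulo $\varpi$, as required.

Suppose that $\lambda=0$. Then $W$ is a deformation of $\rbar$ to $H=\OO\br{T}$. Since $\rbar$ is absolutely irreducible, \eqref{specialize} shows that $W_t\cong r_t$. So $W$ is classified by a map $\OO\br{x}\to\OO\br{T}$ from the unframed weight two ring, and this map is bijective on $\Zbar$-points. We may assume that it sends $x$ to a series $u(T)$ with $u(0)=0$. Surjectivity on points forces $u\not\equiv0\pmod\varpi$, so the map is finite and flat by Weierstrass preparation. Injectivity on points forces its degree to be $1$. It is therefore an isomorphism.

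Let $A$ be the universal unframed deformation ring of $\rbar$ with trivial determinant over $k$. We have just shown that $\VV(Q)$ is the deformation given by a surjection $A\twoheadrightarrow k\br{x}\twoheadrightarrow\overline H$. The closure of the image of $\OO[\gal]$ in the matrix ring $\mathrm{Mat}_2(A)$ contains the scalars $g+g^{-1}=\tr g$, and these generate $A$ topologically. By the theorems of Burnside and Nakayama this closure is all of $\mathrm{Mat}_2(A)$. The relations defining $M_A(\VV(Q))$ form a submodule of a finite $A$-module, so they are closed under limits. Hence
$$M_A(\VV(Q))=A^2\otimes_{\mathrm{Mat}_2(A)}\overline H^2=\overline H .$$
Thus $M\cong\Rbar\otimes_A\overline H$ is a quotient of $\Rbar\otimes_Ak\br{x}=R_0/\varpi$.
\end{proof}

\subsection{Main local result}

\begin{defi}
A \emph{type} with central character $\psi$ is an $IZ$-stable $\OO$-lattice $\sigma$ in a representation $\tau\otimes\Sym^{b-a-1}L^2\otimes\det^a$ on which $Z$ acts by $\psi$. Here $a<b$ are integers and $\tau$ is any finite-dimensional smooth representation of $IZ$. For a regular $r$ we put
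$$\mu(\sigma,r)=\dim_L\Hom_{IZ}(\sigma,\pi(r)).$$
\end{defi}

This number equals $\dim\Hom_{IZ}(\tau,\pi_{\sm}(r))$ if $r$ has Hodge--Tate weights $a,b$, and is zero otherwise. Every regular $r$ has a type with $\mu(\sigma,r)>0$: take for $\tau$ the invariants in $\pi_{\sm}(r)$ of a small principal congruence subgroup.

\begin{prop}\label{local}
Let $\sigma$ be a type of rank $n$ with central character $\psi\equiv\one\pmod\varpi$. Let $r_1,\dots,r_s$ be regular lifts of $\rbar$ with determinant $\psi\varepsilon$. After enlarging $L$, there is a finitely generated $R^{\psi,\square}$-module $M$ such that
\begin{itemize}
\item[(a)] the fibre of $M[1/2]$ at $r_j$ has dimension at least $\mu(\sigma,r_j)$ for each $j$;
\item[(b)] $M/\varpi$ has a filtration with $2n$ graded pieces, each a quotient of $\Rt/\varpi$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\mu_j=\mu(\sigma,r_j)$. Choose a basis of each $\Hom_{IZ}(\sigma,\pi(r_j))$ consisting of maps into $\Lambda(r_j)$. Together these define
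$$\phi:\cInd_{IZ}^G\sigma\to\Lambda:=\bigoplus_j\Lambda(r_j)^{\oplus\mu_j}.$$
Let $P_h$ be the image of $\phi$ in $\Lambda/\varpi^h$, and put
$$W=\varprojlim_h\VV(P_h)\subset\VV(\Lambda),\qquad M=M_{R^{\psi,\square}}(W).$$
The transition maps are surjective. Hence $W\to\VV(P_h)$ is surjective, with kernel $W\cap\varpi^h\VV(\Lambda)$.

For (a), we show that the $\mu_j$ projections $\Lambda\to\Lambda(r_j)$ induce linearly independent maps $W\to\VV(\Lambda(r_j))\hookrightarrow r_j$. If $q$ is a non-trivial $\OO$-linear combination of the projections, then the image $Y$ of $q\circ\phi$ is non-zero. The image of $W$ in $\VV(\Lambda(r_j)/\varpi^h)$ under $\VV(q)$ is $\VV(Y_h)$, and this is non-zero for some $h$ by Lemma \ref{lattice}(b).

For (b), take $h$ so large that $W\cap\varpi^h\VV(\Lambda)\subset\varpi W$. Then $W/\varpi=\VV(P_h/\varpi)$, and $P_h/\varpi$ is a quotient of $\cInd_{IZ}^G(\sigma/\varpi)$ of finite length. The group $I$ is pro-$2$ and $Z$ acts trivially on $\sigma/\varpi$. So this induced representation has a filtration with $n$ graded pieces $\cInd_{IZ}^Gk$, the vector space on the oriented edges of the tree. Let $C_1$ be the $k$-vector space on the unoriented edges. The sums of two opposite oriented edges span a copy of $C_1$ in $\cInd_{IZ}^Gk$, and in characteristic $2$ the quotient is again $C_1$. Therefore $P_h/\varpi$ has a filtration with $2n$ graded pieces of the form $C_1/J$.

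The boundary map embeds $C_1$ into $C/\varpi$ with cokernel $k$. So for each of these $J$ the representation $Q=(C/\varpi)/J$ has finite length, and $\VV(C_1/J)=\VV(Q)$ by (V1). Since $M/\varpi=M_{\Rbar}(W/\varpi)$ and $M_{\Rbar}$ is right exact, (b) follows from Proposition \ref{piece}.
\end{proof}

\section{Global part}

\subsection{Residual Galois representation}\label{setting}
Until \S\ref{lifting}, $F$ is a totally real field of even degree $d$ in which $2$ splits completely, and $\rhobar:G_{F,S}\to\GL_2(k)$ has trivial determinant and satisfies (i) and (iv) of Theorem \ref{main}. We take $S$ so large that $\rhobar$ has a modular lift unramified outside $S$. Let $\Sigma$ be the set of odd finite places in $S$, so that $|S|=2d+|\Sigma|$. A subscript $v$ indicates the local object attached to $\rhobar|_{G_{F_v}}$.

Let $\psi:G_{F,S}\to1+\varpi\OO$ be a totally even continuous character. We also view it as a character of $\Af^\times/F^\times$, where $\Af$ denotes the finite adeles of $F$. Choose a lift which represents the universal deformation of $\rhobar$, and let $R^\psi$ be the quotient of the universal deformation ring on which the determinant is $\psi\varepsilon$. Then $R^\psi$ is an $R_v^{\psi,\square}$-algebra for each $v\mid2$, and
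\begin{equation}\label{same_fibre}
R^\psi/\varpi=R^{\one}/\varpi
\end{equation}
as $\Rbar_v$-algebras. The $\Zbar$-points $x$ of $R^\psi$ correspond to the isomorphism classes of representations $\rho_x$ of $G_{F,S}$ over $\overline L$ with reduction $\rhobar$ and determinant $\psi\varepsilon$.

A \emph{global type} is a choice of $\psi$ together with a tensor product $\sigma=\bigotimes_{v\mid2}\sigma_v$ of types with central characters $\psi|_{F_v^\times}$. Let $X(\sigma)$ be the set of points $x$ of $R^\psi$ which are regular at all $v\mid 2$ and satisfy
$$\mu(\sigma,x):=\prod_{v\mid2}\mu(\sigma_v,\rho_x|_{G_{F_v}})>0 .$$
Let $\Xm(\sigma)$ be the subset of modular points. Let $n_0$ be the number of modular points of $R^{\one}$ which have weight two at all $v\mid2$.

We normalize the Galois representation $\rho_\pi$ of a regular algebraic cuspidal $\pi$ so that $\pi_v\otimes|\det|^{1/2}$ has parameter $\WD(\rho_\pi|_{G_{F_v}})^{F\text{-ss}}$. This compatibility holds at all finite places, and the Hodge--Tate weights of $\rho_\pi$ are given by the weight of $\pi$ \cite{carayol,taylor89,kisinpst,skinner}.

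\subsection{Quaternionic modular forms}
Let $D$ be the quaternion algebra over $F$ ramified exactly at the infinite places, and identify $(D\otimes_F\Af)^\times$ with $\GL_2(\Af)$. For $m\ge1$ put
$$U_m=\prod_{v\mid2}I_v\times\prod_{v\in\Sigma}U_1(v^m)\times\prod_{v\notin S}\GL_2(\OO_{F_v}).$$
Here $I_v$ is the Iwahori subgroup, and $U_1(v^m)\subset\GL_2(\OO_{F_v})$ consists of the matrices with bottom row $(0,1)$ modulo $v^m$.

\begin{lem}\label{neat}
After enlarging $S$, we have $D^\times\cap gU_m\Af^\times g^{-1}=F^\times$ for all $g\in\GL_2(\Af)$ and all $m\ge1$.
\end{lem}

\begin{proof}
Let $U=\prod_v\GL_2(\OO_{F_v})$. The set $D^\times\backslash\GL_2(\Af)/U\Af^\times$ and the groups $(D^\times\cap gU\Af^\times g^{-1})/F^\times$ are finite \cite[\S1]{taylor06}. So, up to conjugation and multiplication by $F^\times$, only finitely many non-central $u\in D^\times$ lie in a conjugate of $U\Af^\times$. Each such $u$ generates a quadratic field extension of $F$. Hence there is an odd place $v$ at which its characteristic polynomial is integral with irreducible reduction. No conjugate of $u$ lies in $U_1(v)F_v^\times$, so it suffices to add these places to $S$.
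\end{proof}

From now on $S$ is as in the lemma.

\begin{prop}\label{lower}
For every global type $\sigma$ the set $\Xm(\sigma)$ is finite, and
$$\sum_{x\in\Xm(\sigma)}\mu(\sigma,x)=\rk\sigma\sum_{x\in\Xm(\one)}\mu(\one,x)\ \ge\ 2^dn_0\rk\sigma ,$$
where $\one$ is the trivial type with $\psi=\one$.
\end{prop}

\begin{proof}
For large $m$, $\sigma$ is a representation of $U_m\Af^\times/F^\times$, with $U_m$ acting through its components above $2$ and $\Af^\times$ acting by $\psi$. For a representation $N$ of this group, let $\mathcal S_m(N)$ be the module of functions $f:D^\times\backslash\GL_2(\Af)\to N$ with $f(gu)=u^{-1}f(g)$ for all $u\in U_m\Af^\times$. By Lemma \ref{neat}, evaluation at double coset representatives identifies $\mathcal S_m(N)$ with a finite direct sum of copies of $N$. So $\mathcal S_m$ is exact.

Let $\sigma^*=\Hom_\OO(\sigma,\OO)$. The Hecke operators $T_v$, $v\notin S$, act on $\mathcal S_m(\sigma^*)$. Let $\mm$ be the kernel of the map $\OO[T_v:v\notin S]\to k$ given by $T_v\mapsto\tr\rhobar(\mathrm{Frob}_v)$. All constituents of $\sigma^*/\varpi$ are trivial, because the $I_v$ are pro-$2$ and $\psi\equiv\one$. Therefore
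\begin{equation}\label{ranks}
\rk\mathcal S_m(\sigma^*)_\mm=\rk\sigma\cdot\dim_k\mathcal S_m(k)_\mm=\rk\sigma\cdot\rk\mathcal S_m(\OO)_\mm .
\end{equation}

We decompose $\mathcal S_m(\sigma^*)_\mm\otimes\overline L$ by the Jacquet--Langlands correspondence, as in \cite[\S1]{taylor06}. One-dimensional representations do not contribute, since $\rhobar$ is absolutely irreducible. By multiplicity one and local-global compatibility, we obtain one summand for each $x\in\Xm(\sigma)$. If $\rho_x=\rho_\pi$, its dimension is $\mu(\sigma,x)\prod_{v\in\Sigma}\dim\pi_v^{U_1(v^m)}$.

The conductor exponent $c_v(x)$ of $\pi_v$ is at most $2$ plus the Swan conductor of $\rhobar$ at $v$, so it is bounded independently of $x$. For $m\ge c_v(x)$ we have $\dim\pi_v^{U_1(v^m)}=m+1-c_v(x)$ by \cite{casselman}. Hence for all large $m$
$$\rk\mathcal S_m(\sigma^*)_\mm=\sum_{x\in\Xm(\sigma)}\mu(\sigma,x)\prod_{v\in\Sigma}(m+1-c_v(x)).$$
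This shows that $\Xm(\sigma)$ is finite. The claimed equality follows by comparing the coefficients of $m^{|\Sigma|}$ in \eqref{ranks}. Finally, an unramified principal series has a $2$-dimensional space of Iwahori invariants, so each point counted by $n_0$ has $\mu(\one,x)=2^d$.
\end{proof}

In particular $n_0$ is finite. Taking for $\sigma$ a type of some modular lift, we also see that $\Xm(\one)\neq\emptyset$, so $\rhobar$ arises from a Hilbert eigenform of parallel weight two.

\subsection{Small weights}
For $v\mid2$, let $R_v^{\mathrm{cr}}$ be the reduced $\OO$-flat quotient of $R_v^{\one,\square}$ whose points are the lifts of weight two. Let $R^{\mathrm{cr}}$ be the largest quotient of $R^{\one}$ which is an algebra over each $R_v^{\mathrm{cr}}$. No condition is imposed at $\Sigma$. The following theorem collects the known results that we need.

\begin{thm}\label{wt2}\leavevmode
\begin{itemize}
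\item[(a)] Every $\Zbar$-point $x$ of $R^{\mathrm{cr}}$ is modular.
\item[(b)] $R^{\mathrm{cr}}$ is a finite $\OO$-module.
\item[(c)] For each such $x$, the Bloch--Kato Selmer group $H^1_f(F,\ad^0\rho_x)$ is zero.
\end{itemize}
\end{thm}

Part (a) is a case of Kisin's theorem on $2$-adic Barsotti--Tate representations \cite[Thm.~3.3.5]{kisin2}. It applies because $\rhobar$ is modular with non-solvable image, $\det\rho_x=\varepsilon$, and $F_v=\Q_2$ for $v\mid2$.

Part (b) is the finiteness theorem of Khare--Wintenberger \cite[Prop.~9.3, Thm.~10.1]{KW}, in the form given in \cite[Prop.~4.1.2]{EGPZ}. That form covers any totally real field, any $\rhobar$ with non-solvable image, and any union of components of $R_v^{\one,\square}[1/2]$ at each $v\in\Sigma$. We take all the components. This does not change the underlying space, because these local rings are $\OO$-flat \cite{DHKM}.

Part (c) expresses the reducedness of the generic fibre in the weight two $R=\mathbb T$ theorem. A reference with no hypothesis at $\Sigma$ is \cite[Thm.~B]{NT}, which proves this vanishing for every regular algebraic cuspidal representation of $\GL_2(\mathbb A_F)$ without complex multiplication. Complex multiplication is ruled out here by the image of $\rhobar$.

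Now put
$$A=\bigotimes_{v\mid2}\bigl(R^{\one}\otimes_{R_v^{\one,\square}}\Rt_v\bigr),$$
the outer tensor product being over $R^{\one}$. Then $A=\prod A_{\ul}$, where $\ul=(\lambda_v)$ runs through $\prod_{v\mid2}E(\rhobar|_{G_{F_v}})$. By Lemma \ref{smooth}, each $A_{\ul}$ is a quotient of $R^{\mathrm{cr}}$.

\begin{prop}\label{length}
$\dim_kA/\varpi\le n_0$.
\end{prop}

\begin{proof}
We first show that $A_{\ul}$ is $\OO$-flat. Adding a framing at each place of $S$ turns $R^{\one}$ into a power series ring over $R^{\one}$ in $4|S|-1$ variables. By the obstruction theory of \cite[\S4, proof of Prop.~4.5]{KW}, this framed ring has a presentation over $\widehat\bigotimes_{v\in S}R_v^{\one,\square}$ with $s+|S|-1$ variables and $s$ relations, for some $s$. The framed version of $A_{\ul}$ is obtained on replacing $R_v^{\one,\square}$ by $R_{v,\lambda_v}$ for $v\mid2$. The local rings then have presentations over $\OO$ in which the number of variables exceeds the number of relations by
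\begin{itemize}
\item $4$ if $v\mid2$, by Lemma \ref{smooth};
\item $3$ if $v\in\Sigma$, since $\dim Z^1(G_{F_v},\ad^0\rhobar)=3+\dim H^2(G_{F_v},\ad^0\rhobar)$;
\item $2$ if $v\mid\infty$, since a lift is a matrix with trace $0$ and determinant $-1$.
\end{itemize}
These numbers add up to $3|S|$, and $3|S|+(|S|-1)-(4|S|-1)=0$. Hence $A_{\ul}\cong\OO\br{z_1,\dots,z_e}/(f_1,\dots,f_e)$ for some $e$. By Theorem \ref{wt2}(b), $f_1,\dots,f_e,\varpi$ is a system of parameters, and so a regular sequence. Thus $A_{\ul}$ is finite and free over $\OO$.

Next let $x$ be an $\overline L$-point of $A_{\ul}$. By Theorem \ref{wt2}(a), $\rho_x=\rho_\pi$ for some $\pi$. A tangent vector at $x$ gives a class in $H^1(G_{F,S},\ad^0\rho_x)$, which is crystalline above $2$ by Lemma \ref{smooth}. For $v\in\Sigma$ the representation $\pi_v$ is generic, so $H^0(G_{F_v},\ad^0\rho_x(1))=0$, and hence $H^1_f=H^1$ at $v$. The class therefore vanishes by Theorem \ref{wt2}(c). As $A_{\ul}$ is generated by traces, the tangent vector is zero.

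So $A[1/2]$ is \'etale over $L$, and $\dim_kA/\varpi=\rk A$ is the number of $\overline L$-points of $A$. Each of these gives a point of $R^{\one}$ counted by $n_0$. That point determines $\ul$ by the last assertion of Lemma \ref{smooth}, so none is counted twice.
\end{proof}

\subsection{Counting lifts}

\begin{prop}\label{upper}
For every global type $\sigma$ and every finite subset $X\subset X(\sigma)$,
$$\sum_{x\in X}\mu(\sigma,x)\le2^dn_0\rk\sigma .$$
\end{prop}

\begin{proof}
Neither side changes when $L$ is enlarged, so we may assume that the points of $X$ are defined over $\OO$. For $v\mid2$, apply Proposition \ref{local} to $\sigma_v$ and the representations $\rho_x|_{G_{F_v}}$, $x\in X$, and call the resulting module $M_v$. Put
$$M=\bigotimes_{v\mid2}\bigl(R^\psi\otimes_{R_v^{\psi,\square}}M_v\bigr),$$
the outer tensor product being over $R^\psi$.

By Proposition \ref{local}(b), \eqref{same_fibre} and the right exactness of tensor products, $M/\varpi$ has a filtration with $\prod_{v\mid2}(2\rk\sigma_v)=2^d\rk\sigma$ graded pieces, each a quotient of $A/\varpi$. Proposition \ref{length} gives $\dim_kM/\varpi\le2^dn_0\rk\sigma$. Being finite over $R^\psi$, the module $M$ is $\varpi$-adically complete and separated. So it is generated over $\OO$ by at most $2^dn_0\rk\sigma$ elements.

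On the other hand, the points of $X$ define distinct maximal ideals of $R^\psi[1/2]$. Hence $M[1/2]$ surjects onto $\bigoplus_{x\in X}M\otimes_{R^\psi,x}L$. By Proposition \ref{local}(a), the summand at $x$ has dimension at least $\mu(\sigma,x)$.
\end{proof}

\subsection{Modularity lifting}\label{lifting}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses are unaffected by enlarging $L$ or $S$. For (iv), note that a character $\chi$ with $\chi^2=\det\rhobar|_{G_{F_v}}$ automatically takes values in $k$. Since $\det\rhobar$ has odd order, we may twist $\rho$ by a character of odd order and assume that $\det\rhobar=\one$. If $[F:\Q]$ is odd, we replace $F$ by a totally real quadratic extension in which the places above $2$ split. The hypotheses persist, and by cyclic base change \cite{langlands} the modularity of the irreducible restriction of $\rho$ implies that of $\rho$. After enlarging $S$ we are in the situation of \S\ref{setting} and Lemma \ref{neat}.

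The character $\psi=\varepsilon^{-1}\det\rho$ is trivial modulo $\varpi$, and is totally even by (iii). By (ii) there is a global type $\sigma$ such that $\rho$ defines a point $x_0$ of $X(\sigma)$. Suppose that $x_0$ is not modular. Proposition \ref{lower}, followed by Proposition \ref{upper} for the finite set $\Xm(\sigma)\cup\{x_0\}$, gives
$$\mu(\sigma,x_0)+2^dn_0\rk\sigma\ \le\ \mu(\sigma,x_0)+\sum_{x\in\Xm(\sigma)}\mu(\sigma,x)\ \le\ 2^dn_0\rk\sigma .$$
This contradicts $\mu(\sigma,x_0)>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bl}\textsc{L. Barthel and R. Livn\'e}, `Irreducible modular representations of $\GL_2$ of a local field', \textit{Duke Math. J.} 75 (1994), 261--292.
\bibitem{bockle}\textsc{G. B\"ockle}, `A local-to-global principle for deformations of Galois representations', \textit{J. reine angew. Math.} 509 (1999), 199--236.
\bibitem{breuil}\textsc{C. Breuil}, `Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$. I', \textit{Compositio Math.} 138 (2003), 165--188.
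\bibitem{carayol}\textsc{H. Carayol}, `Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert', \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 19 (1986), 409--468.
\bibitem{casselman}\textsc{W. Casselman}, `On some results of Atkin and Lehner', \textit{Math. Ann.} 201 (1973), 301--314.
\bibitem{colmez}\textsc{P. Colmez}, `Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules', \textit{Ast\'erisque} 330 (2010), 281--509.
\bibitem{CDP}\textsc{P. Colmez, G. Dospinescu and V. Pa\v{s}k\={u}nas}, `The $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$', \textit{Camb. J. Math.} 2 (2014), 1--47.
\bibitem{DHKM}\textsc{J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss}, `Moduli of Langlands parameters', \textit{J. Eur. Math. Soc.} 27 (2025).
\bibitem{DEG}\textsc{A. Dotto, M. Emerton and T. Gee}, `A categorical $p$-adic Langlands correspondence for $\GL_2(\Q_p)$', arXiv:2603.26887.
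\bibitem{lg}\textsc{M. Emerton}, `Local-global compatibility in the $p$-adic Langlands programme for $\GL_2/\Q$', preprint (2011).
\bibitem{EGPZ}\textsc{M. Emerton, T. Gee, L. Pan and X. Zhu}, `Prescribed lifts of $2$-dimensional representations', arXiv:2606.25485.
\bibitem{HP}\textsc{Y. Hu and V. Pa\v{s}k\={u}nas}, `On crystabelline deformation rings of $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$', \textit{Math. Ann.} 373 (2019), 421--487.
\bibitem{hu_tan}\textsc{Y. Hu and F. Tan}, `The Breuil--M\'ezard conjecture for non-scalar split residual representations', \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 1383--1421.
\bibitem{jiang1}\textsc{Y. Jiang}, `Classicality for Hilbert modular forms', arXiv:2605.18426.
\bibitem{jiang2}\textsc{Y. Jiang}, `Fontaine operators and Vinberg semigroups', arXiv:2611.35340.
\bibitem{KW}\textsc{C. Khare and J.-P. Wintenberger}, `Serre's modularity conjecture (II)', \textit{Invent. Math.} 178 (2009), 505--586.
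\bibitem{kisinpst}\textsc{M. Kisin}, `Potentially semi-stable deformation rings', \textit{J. Amer. Math. Soc.} 21 (2008), 513--546.
\bibitem{kisin2}\textsc{M. Kisin}, `Modularity of $2$-adic Barsotti--Tate representations', \textit{Invent. Math.} 178 (2009), 587--634.
\bibitem{kisinfm}\textsc{M. Kisin}, `The Fontaine--Mazur conjecture for $\GL_2$', \textit{J. Amer. Math. Soc.} 22 (2009), 641--690.
\bibitem{langlands}\textsc{R. P. Langlands}, \textit{Base change for $\GL(2)$}, Ann. of Math. Studies 96, Princeton, 1980.
\bibitem{NT}\textsc{J. Newton and J. A. Thorne}, `Adjoint Selmer groups of automorphic Galois representations of unitary type', \textit{J. Eur. Math. Soc.} 25 (2023), 1919--1967.
\bibitem{oai}\textsc{OpenAI}, `Fontaine--Mazur modularity at the prime $2$', preprint (2026), \url{github.com/openai/math}.
\bibitem{cmf}\textsc{V. Pa\v{s}k\={u}nas}, `The image of Colmez's Montreal functor', \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 118 (2013), 1--191.
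\bibitem{pas}\textsc{V. Pa\v{s}k\={u}nas}, `On $2$-dimensional $2$-adic Galois representations of local and global fields', \textit{Algebra Number Theory} 10 (2016), 1301--1358.
\bibitem{versal}\textsc{V. Pa\v{s}k\={u}nas}, `On $2$-adic deformations', \textit{Math. Z.} 286 (2017), 801--819.
\bibitem{skinner}\textsc{C. Skinner}, `A note on the $p$-adic Galois representations attached to Hilbert modular forms', \textit{Doc. Math.} 14 (2009), 241--258.
\bibitem{taylor89}\textsc{R. Taylor}, `On Galois representations associated to Hilbert modular forms', \textit{Invent. Math.} 98 (1989), 265--280.
\bibitem{taylor06}\textsc{R. Taylor}, `On the meromorphic continuation of degree two $L$-functions', \textit{Doc. Math.}, Extra Volume Coates (2006), 729--779.
\bibitem{tung}\textsc{S.-N. Tung}, `On the modularity of $2$-adic potentially semi-stable deformations', \textit{Math. Z.} 298 (2021), 107--159; arXiv:1908.06174.
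\end{thebibliography}

\end{document}
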